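\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{notn}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SSp}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
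\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\title{A finite cogroup which is not a suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grouplike $\E_n$-spaces are $n$-fold loop spaces. The dual recognition principle predicts that an $n$-connected $\E_n$-cogroup in pointed spaces is an $n$-fold suspension. For $n=1$, Klein, Schw\"anzl and Vogt proved this for $2$-connected spaces, leaving the simply connected case. We show that the principle is false for every $n\geq1$. The counterexample is a complex with twelve cells, whose cogroup structure is not that of a suspension even rationally.

Hoang describes the cotangent complex of an operad as a functor on its twisted arrow category. A cogroup linearizes to the cotangent complex of $\E_1$, and its twisted arrow homology is the cochain algebra which any desuspension must have. This reduces the question to the realization problem of rational homotopy theory, which we also answer in the negative: there is a connected commutative differential graded algebra, with cohomology of total dimension thirteen, which is not the Sullivan model of any space.
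\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{An overview of the subject}

Concatenation of loops makes $\Omega^nX$ a grouplike algebra over the little $n$-discs operad $\E_n$. By the work of Stasheff, Boardman--Vogt and May, every grouplike $\E_n$-space arises in this way. Dually, pinching makes $\Sigma^nX$ an $\E_n$-coalgebra with respect to the wedge sum. We call such a coalgebra an \textbf{$\E_n$-cogroup} when it is simply connected, and simply a \textbf{cogroup} when $n=1$. All these structures are understood to be homotopy coherent. If $X$ is connected then $\Sigma^nX$ is $n$-connected, so the dual of the recognition principle reads as follows.

\begin{question}\label{q:susp}
Is every $n$-connected $\E_n$-cogroup equivalent, as an $\E_n$-cogroup, to an $n$-fold suspension? In particular, is every simply connected cogroup a suspension?
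\end{question}

Berstein--Hilton \cite{BH} and Ganea \cite{Ganea} obtained desuspension theorems from the first levels of coherence, in a range of dimensions. Hopkins \cite{Hopkins} formulated the fully coherent problem with cosimplicial spaces, and proposed to desuspend by totalization. Klein--Schw\"anzl--Vogt \cite{KSV} proved the principle for $2$-connected cogroups. For general $n$, Blomquist--Harper \cite{BlH} proved the corresponding statement for $(n+1)$-connected coalgebras over the comonad $\Sigma^n\Omega^n$. Both theorems lose one degree of connectivity, so that the desuspension is simply connected. As far as we know, the remaining case has stayed open.

A second question concerns the range of Sullivan's functor. We write $C^*(Z)$ for the commutative differential graded algebra (cdga) of rational polynomial forms on a space $Z$.

\begin{question}\label{q:real}
Let $A$ be a cdga over $\QQ$ with $H^0(A)=\QQ$ and with finite dimensional cohomology, concentrated in non-negative degrees. Is $A$ quasi-isomorphic to $C^*(Z)$ for some space $Z$?
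\end{question}

The answer is yes when the minimal model of $A$ has finite type, for instance when $H^1(A)=0$ (cf.\ \cite{Sullivan,BG}). In general the spatial realization of $A$ has too much cohomology. Ivanov--Mikhailov \cite{IM} showed that this happens already for $A=C^*(S^1\vee S^1)$. Such results rule out one candidate for $Z$. A negative answer has to rule out all spaces, with arbitrary fundamental group and arbitrarily many cells.

We connect the two questions by a construction which can be phrased in the language of Hoang's work on the Quillen cohomology of operads \cite{Hoang}, which extends that of Harpaz--Nuiten--Prasma \cite{HNP} on categories. There, linear objects over an operad $\cP$ become functors on its \textbf{twisted arrow $\infty$-category} $\Tw(\cP)$. The cotangent complex becomes, up to a shift, the functor $\cF_\cP$ which sends an operation of arity $k$ to a sum of $k$ sphere spectra. A cogroup $Y$ is a functor on $\Tw(\E_1)\simeq\Delta$ which sends an operation of arity $k$ to a wedge of $k$ copies of $Y$. It is thus a non-linear form of $\cF_{\E_1}$. Linearizing it allows us to desuspend the cochains of $Y$, whether or not $Y$ itself can be desuspended.

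\subsection{Main statements}

We state the results in the order in which they reduce to one another.

\subsubsection{\textbf{The recognition principle for suspensions.}}

The positive result for cogroups is the following.

\begin{thm}[Klein, Schw\"anzl and Vogt \cite{KSV}]
Every $2$-connected cogroup is equivalent to a suspension.
\end{thm}

We prove that its hypothesis cannot be weakened, even for finite complexes.

\begin{thm}[Theorem \ref{t:cogroup}]\label{t:A}
For every $n\geq1$ there is an $n$-connected $\E_n$-cogroup $Y$ with the following properties.
\begin{enumerate}
\item The underlying space is a CW complex of dimension $n+6$, with twelve cells besides the base point.
\item There is no pointed space $Z$ such that $Y$ and $\Sigma^nZ$ are equivalent as $\E_n$-coalgebras. They cannot even be joined by a zigzag of maps of $\E_n$-coalgebras which are rational homology equivalences.
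\end{enumerate}
\end{thm}

\subsubsection{\textbf{Twisted arrow homology and the realization of cochain algebras.}}

To an $\E_n$-coalgebra $Y$ we attach a cdga $\cA(Y)$, the twisted arrow homology of its cochains. It satisfies $\cA(\Sigma^nZ)\simeq C^*(Z)$. Rationally it is a complete invariant.

\begin{thm}[Theorem \ref{t:class}]\label{t:C}
The functor $\cA$ is an anti-equivalence between
\begin{itemize}
\item the $n$-connected $\E_n$-cogroups whose underlying space is rational and of finite $\QQ$-type, and
\item the augmented cdgas whose reduced cohomology is concentrated in positive degrees and is finite dimensional in each degree.
\end{itemize}
\end{thm}

So the rational form of Question \ref{q:susp} is a realization problem for cdgas. The core of the paper is the following answer to Question \ref{q:real}.

\begin{thm}[Theorem \ref{t:cdga}]\label{t:B}
There is a cdga $A$ over $\QQ$, with Poincar\'e polynomial
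$$1+T+3T^2+6T^4+2T^6,$$
which is not quasi-isomorphic to $C^*(Z)$ for any space $Z$.
\end{thm}

\subsubsection{\textbf{The obstruction.}}

A homology class of a space is a finite sum of simplices. Hence the value on it of a triple cup product, with coefficients in three modules of power series, is a \emph{finite} sum of tensors. A class which lives only in a tower of spaces need not have this property. Our tower has finite homology, and is arranged so that a realization would express a divided difference as a finite sum. This is excluded by the following.

\begin{prop}[Proposition \ref{p:divided}]
Let $v\in\QQ[[s]]$ satisfy no algebraic differential equation. Then
$$\frac{v(y+w)-v(y)}{w}$$
is not a finite sum of series $a(y+w)\,b(y)\,c(w)$ with $a,b,c\in\QQ[[s]]$.
\end{prop}

\begin{rem}
The gap between algebraic and completed tensor products of power series has been used before to show that completions have unexpected homology. We owe this idea to Bousfield \cite{Bousfield} and to Ivanov--Mikhailov \cite{IM}. Heuts \cite{Heuts} used related failures of completion to disprove the conjecture of Francis--Gaitsgory on Koszul duality. The new point here is an obstruction which applies to every candidate space, and which occurs with finite homology.
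\end{rem}

\subsection{What is not settled}

Theorem \ref{t:A} concerns cogroups together with their structure, as does the recognition principle for loop spaces. We do not decide the weaker question of whether the \emph{underlying space} of every simply connected cogroup has the homotopy type of a suspension. We also do not claim that the dimension of our example is minimal.

\medskip

\noindent\underline{\textbf{Organization of the paper.}} Section \ref{s:background} collects the facts we need on cogroups, twisted arrow categories, cochains and towers. In $\S$\ref{s:conv} we fix the power series on which the example depends. In $\S$\ref{s:TH} we construct $\cA$ and prove Theorem \ref{t:C}. The tower and its cogroup are built in $\S$\ref{s:tower}. Section \ref{s:non} contains the obstruction and the proofs of Theorems \ref{t:B} and \ref{t:A}.

\section{Background and notations}\label{s:background}

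We write $\cS_*$ for the $\infty$-category of pointed spaces. Limits and colimits of spaces and of cochain complexes are homotopy limits and colimits. Tensor products are never completed.

\subsection{Cogroups}

\begin{dfn}
A cosimplicial pointed space $Y^\bullet$ is a \textbf{comonoid} if, for each $k\geq0$, the edges $\{i-1,i\}\subseteq[k]$ induce an equivalence $\bigvee_{i=1}^kY^1\lrar Y^k$. In particular $Y^0\simeq *$. An \textbf{$n$-fold comonoid} is a functor $Y^\bullet:\Delta^{\times n}\lrar\cS_*$ which is a comonoid in each variable. Its \textbf{underlying space} is $Y=Y^{1,\dots,1}$.
\end{dfn}

By Dunn--Lurie additivity [\cite{HA}, Theorem 5.1.2.2], $n$-fold comonoids are the same as $\E_n$-coalgebras in $(\cS_*,\vee)$. The shear maps of a comonoid are homology isomorphisms. So they are equivalences when $Y$ is simply connected, and we then speak of an \textbf{$\E_n$-cogroup}.

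Dually, for a pointed $\infty$-category $\mathcal C$ with finite limits, we write $\Mon_n(\mathcal C)$ for the functors $(\Delta^{\op})^{\times n}\lrar\mathcal C$ which satisfy the Segal condition for products in each variable.

\begin{example}\label{e:susp}
The \v Cech conerve of $Z\lrar *$ is a comonoid with underlying space $\Sigma Z$. Iterating this construction gives the $n$-fold comonoid structure on $\Sigma^nZ$. It is natural in $Z\in\cS_*$.
\end{example}

\subsection{The cotangent complex of $\E_1$}

Let $\cP$ be a fibrant and $\Sigma$-cofibrant simplicial operad. The objects of $\Tw(\cP)$ are the operations of $\cP$, and its morphisms are their factorizations. Hoang \cite{Hoang} identifies the tangent category of operads at $\cP$ with the functors $\Tw(\cP)\lrar\Sp$, and the cotangent complex with $\cF_\cP[-1]$. He calls the colimit of a functor on $\Tw(\cP)^{\op}$ its \textbf{$\mathrm T$-homology}.

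We use the case $\Tw(\E_1)\simeq\Delta$. Here the operation of arity $k$ is $[k]$, and
$$\cF_{\E_1}([k])=\Map_*(S^1_k,\SSp)\simeq\SSp^{\oplus k},$$
where $S^1_\bullet$ is the simplicial circle. The edge $\{i-1,i\}\subseteq[k]$ induces the inclusion of the $i$'th summand. The only property of this functor which we need is proved in Lemma \ref{l:linear}.

\subsection{Rational cochains}\label{ss:rat}

Let $\CAlg$ be the $\infty$-category of cdgas over $\QQ$, and let $\CAlg^{\aug}$ be that of augmented ones. Let $\mathcal D(\QQ)$ be the derived $\infty$-category. We use three standard facts.

\begin{enumerate}
\item[(R1)] The functor $C^*$ sends colimits of pointed spaces to limits in $\CAlg^{\aug}$.
\item[(R2)] The augmentation ideal functor $\CAlg^{\aug}\lrar\mathcal D(\QQ)$ is conservative, and preserves limits and sifted colimits (cf.\ [\cite{HA}, $\S$3.2]).
\item[(R3)] (Sullivan \cite{Sullivan}, Bousfield--Gugenheim \cite{BG}) If $N$ is a connected nilpotent rational space of finite $\QQ$-type, then for every space $Z$ the map
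$$\Map(Z,N)\lrar\Map_{\CAlg}(C^*(N),C^*(Z))$$
is an equivalence. Moreover, $C^*$ is an anti-equivalence from pointed simply connected rational spaces of finite $\QQ$-type to augmented cdgas whose reduced cohomology lies in degrees $\geq2$ and is finite dimensional in each degree.
\end{enumerate}

\subsection{Towers}

A \textbf{tower} $\{Z_m\}$ is a diagram $\cdots\to Z_2\to Z_1$. To give a map of towers it is enough to give levelwise maps together with a homotopy in each square. A map from a space $K$ to a tower is a map $K\lrar\lim_mZ_m$. We call it a \textbf{pro-homology equivalence} if each $H_j(K;\ZZ)\lrar\{H_j(Z_m;\ZZ)\}$ is an isomorphism of pro-abelian groups.

The next lemma is a form of the Whitehead theorem for towers (cf.\ \cite{AM}).

\begin{lem}\label{l:whitehead}
Let $K\lrar\{Z_m\}$ be a pro-homology equivalence of pointed spaces, with $K$ and all $Z_m$ simply connected. Then the maps
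$$K\lrar\lim_mZ_m\qquad\text{and}\qquad\colim_mC^*(Z_m)\lrar C^*(K)$$
are equivalences.
\end{lem}

\begin{proof}
By universal coefficients, $\colim_mH^*(Z_m;\pi)\cong H^*(K;\pi)$ for every abelian group $\pi$. This gives the second claim. It also shows that
$$\colim_m\Map_*(Z_m,E)\lrar\Map_*(K,E)$$
is an equivalence when $E$ is an Eilenberg--Mac Lane space $K(\pi,j)$. The class of spaces $E$ with this property is closed under pullbacks, so it contains all simply connected truncated spaces. By the Yoneda lemma, $\tau_{\leq k}K\lrar\{\tau_{\leq k}Z_m\}$ is then an equivalence of pro-objects, for every $k$. Hence $\tau_{\leq k}K\simeq\lim_m\tau_{\leq k}Z_m$. Now take the limit over $k$.
\end{proof}

\section{Conventions}\label{s:conv}

\subsection{The choice of a power series}

A series over $\QQ$ is \textbf{differentially transcendental} if it and all its derivatives are algebraically independent over $\QQ$. Equivalently, they generate a field of infinite transcendence degree.

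\begin{notn}\label{n:u}
We put $t=1+x$, so that $\ZZ[t^{\pm1}]\subseteq\ZZ[[x]]$. We fix a differentially transcendental series $u\in\ZZ[[x]]$, and set
$$\bar u(x)=u(t^{-1}-1)\in\ZZ[[x]],\qquad v(s)=u(e^s-1)\in\QQ[[s]].$$
\end{notn}

The substitution $x=e^s-1$ sends $\bar u$ to $v(-s)$. It identifies the field $\QQ(x,u,u',\dots)$ with $\QQ(e^s,v,v',\dots)$. So $v$ is differentially transcendental as well.

\begin{rem}
One may take $u=\sum_kx^{2^k}$, by a theorem of Moore \cite{Moore}. Existence also follows from a classical counting argument, which we recall.

Suppose that $P(u,\dots,u^{(r)})=0$, where $P\neq0$ is a polynomial over $\QQ$ of least total degree with this property. Then some partial derivative $P_j$ does not vanish at $u$. For $h=cx^N+\cdots$ with $c\neq0$ we have
$$P(u+h)=\sum_jP_j(u)\,h^{(j)}+O(x^{2N-2r}).$$
Put $e=\min_j(\ord P_j(u)-j)$. The coefficient of $x^{N+e}$ in the sum is $c$ times a non-zero polynomial in $N$. Hence $P(u+h)\neq0$ when $N$ is large. So $u$ is determined by $P$ and finitely many of its coefficients, and only countably many elements of $\ZZ[[x]]$ fail to be differentially transcendental.
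\end{rem}

\section{Twisted arrow homology of cogroups}\label{s:TH}

Throughout this section $n\geq1$ is fixed.

\subsection{Linearization}

Taking colimits, and taking iterated \v Cech nerves of the unit map $\QQ\lrar B$, gives an adjunction
\begin{equation}\label{eq:adj}
\colim:\Mon_n(\CAlg^{\aug})\rightleftarrows\CAlg^{\aug}:\check C.
\end{equation}

\begin{prop}\label{p:adj}
The adjunction \eqref{eq:adj} is an equivalence. For $B_\bullet\in\Mon_n(\CAlg^{\aug})$ we have $\widetilde H^j(\colim B_\bullet)\cong\widetilde H^{j+n}(B_{1,\dots,1})$.
\end{prop}

The proof reduces to a linear statement. It says that the linearization of a monoid is always given by the cotangent complex of $\E_1$, and it computes the $\mathrm T$-homology.

\begin{lem}\label{l:linear}
Let $L_\bullet\in\Mon_1(\mathcal D(\QQ))$. Then $\colim L_\bullet\simeq L_1[1]$ and $L_\bullet\simeq\Hom(\cF_{\E_1},L_1)$. The functor $\colim:\Mon_1(\mathcal D(\QQ))\lrar\mathcal D(\QQ)$ is an equivalence, with inverse the \v Cech nerve of $0\lrar L$.
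\end{lem}

\begin{proof}
The $k$ surjections $[k]\lrar[1]$ give a map $L_1^{\oplus k}\lrar L_k$. Its composite with the Segal equivalence $L_k\lrar L_1^{\oplus k}$ is the identity. Indeed, the composite of an edge with a surjection is either the identity of $[1]$ or factors through $[0]$, and $L_0\simeq0$. So the normalized complex of the simplicial vector space $H^*(L_\bullet)$ is concentrated in simplicial degree $1$. The skeletal filtration now gives $\colim L_\bullet\simeq L_1[1]$.

In degree $1$, the unit of the adjunction is the equivalence $L_1\lrar L_1[1][-1]$. By the Segal condition it is an equivalence in all degrees. The counit is the equivalence $L[-1][1]\lrar L$. It follows that a monoid is determined by its term of degree $1$. Finally, $\Hom(\cF_{\E_1},L_1)$ is a monoid whose term of degree $1$ is $L_1$.
\end{proof}

\begin{proof}[\underline{Proof of Proposition \ref{p:adj}}]
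Applying Lemma \ref{l:linear} in each of the $n$ variables gives the analogous statement for $\mathcal D(\QQ)$. The category $(\Delta^{\op})^{\times n}$ is sifted. So by (R2) the augmentation ideal functor commutes with both functors in \eqref{eq:adj}, and it detects whether the unit and the counit are equivalences.
\end{proof}

\subsection{The desuspended cochain algebra}

\begin{dfn}
For an $n$-fold comonoid $Y^\bullet$ we define
$$\cA(Y):=\colim_{(\Tw(\E_1)^{\op})^{\times n}}C^*(Y^\bullet)\in\CAlg^{\aug}.$$
\end{dfn}

In other words, $\cA(Y)$ is the $n$-fold $\mathrm T$-homology of the cochains of $Y$. The functor $\cA$ inverts maps which are rational homology equivalences on underlying spaces.

\begin{prop}\label{p:susp}
For $Z\in\cS_*$ there is a natural equivalence $\cA(\Sigma^nZ)\simeq C^*(Z)$.
\end{prop}

\begin{proof}
By (R1) and Example \ref{e:susp}, the cochains of the comonoid $\Sigma^nZ$ form the monoid $\check C(C^*(Z))$. Apply Proposition \ref{p:adj}.
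\end{proof}

\begin{thm}\label{t:class}
The functor $\cA$ is an anti-equivalence from the $n$-connected $\E_n$-cogroups whose underlying space is rational and of finite $\QQ$-type, to the augmented cdgas whose reduced cohomology lies in positive degrees and is finite dimensional in each degree.
\end{thm}

\begin{proof}
The anti-equivalence of (R3) sends wedges to products. So it identifies these cogroups with the objects $B_\bullet$ of $\Mon_n(\CAlg^{\aug})$ for which $\widetilde H^*(B_{1,\dots,1})$ lies in degrees $>n$ and is finite dimensional in each degree. Now apply Proposition \ref{p:adj}.
\end{proof}

\section{A tower with finite homology}\label{s:tower}

In this section we construct a tower $\{X_m\}$ and the cogroup which it determines.

\subsection{Completing a wedge of spheres}

Let $W=S^1\vee S^2\vee S^2\vee S^2$. Its fundamental group is generated by $t$. The group $\pi_2W$ is free over $\ZZ[t^{\pm1}]$ on the three spheres $\alpha,\beta,\gamma$.

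\begin{cons}
For $m\geq1$, let $W_m$ be obtained from $W$ by attaching three $3$-cells along $x^m\alpha$, $x^m\beta$ and $x^m\gamma$. The identity of $W$ extends to cellular maps $W_{m+1}\lrar W_m$. We put $\wh W=\lim_mW_m$ and $M_m=\ZZ[x]/(x^m)$.
\end{cons}

\begin{lem}\label{l:W}
\leavevmode
\begin{enumerate}
\item We have $\pi_1W_m=\ZZ$ and $\pi_2W_m=M_m\alpha\oplus M_m\beta\oplus M_m\gamma$.
\item The map $W\lrar\{W_m\}$ is a pro-homology equivalence.
\item We have $\pi_j\wh W=\lim_m\pi_jW_m$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
In degrees $3$ and $2$, the cellular chain complex of the universal cover of $W_m$ is multiplication by $x^m$ on $\ZZ[t^{\pm1}]^3$. This map is injective, with cokernel the free abelian group $M_m^3$. This proves (1), and shows that the universal cover is a wedge of $2$-spheres up to homotopy.

On these chain complexes, the transition map is the identity in degree $2$. So it is multiplication by $x$ in degree $3$, and it induces zero on $H_3(W_m;\ZZ)$. In all other degrees $W\lrar W_m$ is a homology isomorphism. This proves (2).

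On universal covers, the transition map is a map of wedges of $2$-spheres which is onto on $H_2$. So it has a homotopy section. All the towers $\{\pi_jW_m\}$ therefore have surjective transition maps, and (3) follows from the Milnor sequence.
\end{proof}

The Whitehead products $a\otimes b\mapsto[a\alpha,b\beta]$ give compatible homomorphisms $M_m\otimes M_m\lrar\pi_3W_m$. Write $\lim_m(M_m\otimes M_m)=\ZZ[[x_1,x_2]]$ and $t_i=1+x_i$. By Lemma \ref{l:W}(3) we obtain a homomorphism $\omega:\ZZ[[x_1,x_2]]\lrar\pi_3\wh W$ such that
\begin{equation}\label{eq:omega}
\omega\big(a(x_1)b(x_2)\big)=[a\alpha,b\beta]\qquad\text{and}\qquad t\cdot\omega(f)=\omega(t_1t_2f).
\end{equation}
Here $a,b\in\ZZ[[x]]$, and the second formula holds because $\pi_1$ acts on both entries of a Whitehead product.

\subsection{Attaching the cells}

The series $u(x_1)-\bar u(x_2)$ vanishes in $\ZZ[[x_1,x_2]]/(t_1t_2-1)$. So there is $D\in\ZZ[[x_1,x_2]]$ with $(t_1t_2-1)D=u(x_1)-\bar u(x_2)$. By \eqref{eq:omega},
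\begin{equation}\label{eq:key}
[u\alpha,\beta]=[\alpha,\bar u\beta]+(t-1)\cdot\omega(D)\qquad\text{in }\pi_3\wh W.
\end{equation}

\begin{cons}\label{c:X}
\leavevmode

\noindent\textbf{Step 1.} Attach to $\wh W$ two $4$-cells $e$ and $e'$, along $[\alpha,\bar u\beta]$ and $\omega(D)$ respectively. Call the result $\wh W'$.

\noindent\textbf{Step 2.} By \eqref{eq:key}, the elements $e+(t-1)e'$ and $e$ of $\pi_4(\wh W',\wh W)$ have boundaries $[u\alpha,\beta]$ and $[\alpha,\bar u\beta]$. They therefore define maps
$$\varphi_1,\varphi_2:S^2\times S^2\lrar\wh W',$$
whose restrictions to $S^2\vee S^2$ are $(u\alpha,\beta)$ and $(\alpha,\bar u\beta)$ respectively. Since $t$ acts trivially on homology, both maps send the fundamental class to $[e]\in H_4(\wh W',\wh W)$.

\noindent\textbf{Step 3.} Take two copies $P_1,P_2$ of $S^2\times S^2\times S^2$. Glue $P_i$ to $\wh W'$ along the subcomplex $(S^2\times S^2)\vee S^2$, by the map $\varphi_i\vee\gamma$. Call the result $\wh X$. It is obtained from $\wh W$ by attaching six $4$-cells and two $6$-cells.

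\noindent\textbf{Step 4.} Define $X_m=\wh X\cup_{\wh W}W_m$. These spaces form a tower under $\wh X$. We write $c_i\in H_6(X_m;\QQ)$ for the image of the fundamental class of $P_i$, and we put
$$A:=\colim_mC^*(X_m).$$
\end{cons}

The pair $(X_m,W_m)$ has cells only in dimensions $4$ and $6$. So $X_m$ and $W_m$ have the same $\pi_1$ and $\pi_2$. Also $H_j(W_m)=0$ for $j\geq4$, and the tower $\{H_3(W_m)\}$ has zero transition maps. The long exact sequence of the pair now shows that $H^*(A)$ has Poincar\'e polynomial
\begin{equation}\label{eq:poincare}
1+T+3T^2+6T^4+2T^6.
\end{equation}

\begin{lem}\label{l:equal}
The maps $\varphi_1$ and $\varphi_2$ send the fundamental class of $S^2\times S^2$ to the same element of $H_4(X_m;\QQ)$, for every $m$.
\end{lem}

\begin{proof}
Both classes map to $[e]\in H_4(X_m,W_m;\QQ)$, and $H_4(W_m;\QQ)=0$.
\end{proof}

\subsection{The associated cogroup}

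Fix $n\geq1$. We define a functor $Y^\bullet:\Delta^{\times n}\lrar\cS_*$ as the objectwise limit of the $n$-fold comonoids $\Sigma^nX_m$.

\begin{prop}\label{p:Y}
The functor $Y^\bullet$ is an $\E_n$-cogroup. Its underlying space is a CW complex with one cell of dimension $n+1$, three of dimension $n+2$, six of dimension $n+4$ and two of dimension $n+6$, besides the base point. Moreover $\cA(Y)\simeq A$.
\end{prop}

\begin{proof}
We first construct a complex $K$ with these cells, together with a pro-homology equivalence $K\lrar\{\Sigma^nX_m\}$. Attach the eight cells of $(\wh X,\wh W)$ one at a time, in order of dimension. This gives spaces $\wh X^{(j)}$ and towers $X_m^{(j)}=\wh X^{(j)}\cup_{\wh W}W_m$, for $0\leq j\leq8$. For $j=0$ we take $K^{(0)}=\Sigma^nW$, by Lemma \ref{l:W}(2).

Suppose given a pro-homology equivalence $K^{(j)}\lrar\{\Sigma^nX_m^{(j)}\}$, with $K^{(j)}$ simply connected. By Lemma \ref{l:whitehead}, $K^{(j)}\simeq\lim_m\Sigma^nX_m^{(j)}$. The $n$-fold suspension of the next attaching map is a map from a sphere to this limit, hence to $K^{(j)}$. Let $K^{(j+1)}$ be its cofiber. The induced map $K^{(j+1)}\lrar\{\Sigma^nX_m^{(j+1)}\}$ is a pro-homology equivalence, by the five lemma. We put $K=K^{(8)}$.

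For each $k\geq0$, the map $\bigvee_kK\lrar\{\bigvee_k\Sigma^nX_m\}$ is again a pro-homology equivalence. Lemma \ref{l:whitehead} thus shows that the limit over $m$ commutes with these wedges. Hence $Y^\bullet$ is an $n$-fold comonoid with underlying space $K$. The same lemma gives
$$C^*(Y^\bullet)\simeq\colim_mC^*\big((\Sigma^nX_m)^\bullet\big).$$
Exchanging the two colimits and using Proposition \ref{p:susp}, we obtain
$$\cA(Y)\simeq\colim_m\cA(\Sigma^nX_m)\simeq\colim_mC^*(X_m)=A.\qedhere$$
\end{proof}

\begin{rem}
So far we have not used that $u$ is differentially transcendental. If $u\in\ZZ[t^{\pm1}]$, then Construction \ref{c:X} can be carried out with $W$ in place of $\wh W$. In that case $Y$ is the $n$-fold suspension of a finite complex.
\end{rem}

\section{The obstruction to realization}\label{s:non}

\subsection{Divided differences}

\begin{prop}\label{p:divided}
Let $v\in\QQ[[s]]$ be differentially transcendental. There is no identity
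\begin{equation}\label{eq:rank}
v(y+w)-v(y)=w\sum_{i=1}^ra_i(y+w)\,b_i(y)\,c_i(w)
\end{equation}
in $\QQ[[y,w]]$ with $r$ finite and $a_i,b_i,c_i\in\QQ[[s]]$.
\end{prop}

We will differentiate \eqref{eq:rank} along an infinitesimal variation of $v$ which behaves like $e^{\lambda y}$. The following lemma provides this variation.

Let $F=\QQ((y))$, with derivation $\partial=d/dy$. Let $G=F((\lambda^{-1}))$, where $\lambda$ is an indeterminate and $\partial$ acts on coefficients. The \textbf{degree} of a non-zero element of $G$ is the largest exponent of $\lambda$ which occurs in it.

\begin{lem}\label{l:delta}
There is a $\QQ$-linear derivation $\delta:F\lrar G$ such that $\delta v=1$ and $\delta(\partial f)=(\partial+\lambda)\,\delta f$ for all $f\in F$.
\end{lem}

\begin{proof}
Let $R$ be the ring of linear differential operators over $F$. It is a left principal ideal domain. The module of K\"ahler differentials $\Omega_{F/\QQ}$ is a left $R$-module, by the rule
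$$\partial(f\,dg)=(\partial f)\,dg+f\,d(\partial g).$$
The elements $\partial^kv$ are algebraically independent, and we are in characteristic zero. So the elements $\partial^k(dv)=d(\partial^kv)$ are linearly independent over $F$. Thus $R\cdot dv$ is free of rank one.

Make $G$ a left $R$-module by letting the generator of $R$ act as $\partial+\lambda$. An operator of order $k$, with leading coefficient $\ell\neq0$, then acts as $\ell\lambda^k$ plus an operator which raises degrees by less than $k$. It is therefore bijective on $G$, by successive approximation. So $G$ is divisible, and hence injective by Baer's criterion.

It follows that the map $R\cdot dv\lrar G$ with $dv\mapsto1$ extends to an $R$-linear map $h:\Omega_{F/\QQ}\lrar G$. We put $\delta=h\circ d$.
\end{proof}

\begin{proof}[\underline{Proof of Proposition \ref{p:divided}}]
Suppose that \eqref{eq:rank} holds, and read it in $F[[w]]$. Put $\tau=\sum_kw^k\partial^k/k!$, so that $a(y+w)=\tau a$. Applying $\delta$ to coefficients gives a derivation $F[[w]]\lrar G[[w]]$ which kills $\QQ[[w]]$. By Lemma \ref{l:delta} it satisfies $\delta(\tau a)=e^{\lambda w}\,\tau(\delta a)$. Applied to \eqref{eq:rank}, it gives
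$$e^{\lambda w}-1=w\sum_ic_i(w)\Big(e^{\lambda w}\,\tau(\delta a_i)\,b_i+(\tau a_i)\,\delta b_i\Big).$$
We rewrite this as $e^{\lambda w}P=Q$, where
$$P=1-w\sum_ic_i(w)\,b_i\,\tau(\delta a_i)\qquad\text{and}\qquad Q=1+w\sum_ic_i(w)\,(\tau a_i)\,\delta b_i.$$

Write $P=\sum_jP_jw^j$ and $Q=\sum_jQ_jw^j$. The sums over $i$ are finite, and $\partial$ does not raise degrees. So there is an integer $N\geq0$ such that all non-zero $P_j$ and $Q_j$ have degree at most $N$.

Let $d$ be the maximum of $\deg P_j-j$ over those $j$ with $P_j\neq0$. Since $P_0=1$ we have $d\geq0$, and the maximum is attained only for $j\leq N$. Let $p_j\in F$ be the coefficient of $\lambda^{d+j}$ in $P_j$. Then $p_j=0$ for $j>N$, and some $p_j$ is non-zero. For $k\geq N$, the coefficient of $w^k\lambda^{k+d}$ in $e^{\lambda w}P$ is
$$\sum_{j=0}^N\frac{p_j}{(k-j)!}=\frac1{k!}\sum_{j=0}^Np_j\,k(k-1)\cdots(k-j+1).$$
The last sum is a non-zero polynomial in $k$, so it does not vanish for large $k$. Hence $Q_k$ has degree at least $k+d$ for all large $k$. This contradicts the choice of $N$.
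\end{proof}

\subsection{Triple products with local coefficients}

\begin{notn}
Let $V=\QQ[[s]]$ and $V_m=V/(s^m)$. Let $\Pi$ be the additive group of $\QQ$. An element $q\in\Pi$ acts on $V$ and on $V_m$ as multiplication by $e^{qs}$. It acts diagonally on tensor products, and $(-)_\Pi$ denotes coinvariants. We form the homotopy orbit spaces
$$N=K(V^3,2)_{h\Pi}\qquad\text{and}\qquad N_m=K(V_m^3,2)_{h\Pi}.$$
\end{notn}

Each $N_m$ is a nilpotent rational space of finite $\QQ$-type, and $N\simeq\lim_mN_m$. There are tautological classes $\iota_1,\iota_2,\iota_3\in H^2(N;V)$, and compatible classes in $H^2(N_m;V_m)$ which we denote by the same letters. Let $\varepsilon:V\lrar\QQ$ be evaluation at $s=0$, and put $\kappa=\varepsilon_*\iota_3$. This is a class with constant coefficients, on $N$ and on each $N_m$.

Cap product with $\iota_1\cup\iota_2\cup\iota_3$ takes values in $H_0$, that is, in coinvariants. So it defines maps
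$$\Theta:H_6(N;\QQ)\lrar(V\otimes V\otimes V)_\Pi,\qquad\Theta_m:H_6(N_m;\QQ)\lrar(V_m\otimes V_m\otimes V_m)_\Pi.$$
They are compatible with the projections $N\lrar N_m$.

\begin{cons}
Embed $\pi_1X_m=\ZZ$ in $\Pi$. The substitution $x=e^s-1$ gives an equivariant map $\pi_2X_m=M_m^3\lrar V_m^3$. The group $\ZZ$ has cohomological dimension one, so that
$$H^2(X_m;V_m^3)\cong\Hom_{\ZZ[t^{\pm1}]}(\pi_2X_m,V_m^3).$$
We thus obtain maps $f_m:X_m\lrar N_m$. The same isomorphism, for $X_{m+1}$ and coefficients $V_m^3$, shows that they commute with the transition maps up to homotopy. We choose such homotopies, and obtain a map of towers.
\end{cons}

\begin{lem}\label{l:products}
For every $m$ the following hold.
\begin{enumerate}
\item We have $f_m^*\kappa\cap(c_1-c_2)=0$ in $H_4(X_m;\QQ)$.
\item The element $\Theta_m\big(f_{m*}(c_1-c_2)\big)$ is the class of $v(s)\otimes1\otimes1-1\otimes v(-s)\otimes1$.
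\end{enumerate}
\end{lem}

\begin{proof}
Let $g_1,g_2,g_3$ be the standard generators of $H^2(S^2\times S^2\times S^2)$. The three spheres of $P_1$ represent $u\alpha,\beta,\gamma$, and those of $P_2$ represent $\alpha,\bar u\beta,\gamma$. So $(\iota_1,\iota_2,\iota_3)$ pulls back to
$$(v(s)g_1,\;g_2,\;g_3)\ \text{ on }P_1,\qquad(g_1,\;v(-s)g_2,\;g_3)\ \text{ on }P_2.$$
This gives (2). It also shows that $\kappa$ pulls back to $g_3$ on both $P_1$ and $P_2$. Hence $f_m^*\kappa\cap c_i$ is the image of the fundamental class under $\varphi_i$, and (1) follows from Lemma \ref{l:equal}.
\end{proof}

\subsection{Main statements}

\begin{thm}\label{t:cdga}
The cdga $A$ of Construction \ref{c:X} has Poincar\'e polynomial \eqref{eq:poincare}. It is not quasi-isomorphic to $C^*(Z)$ for any space $Z$.
\end{thm}

\begin{proof}
The first claim was proved in $\S$\ref{s:tower}. Suppose that we are given an equivalence $A\simeq C^*(Z)$.

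\medskip

\noindent\textbf{Step 1: a map to $N$ and a homology class.} The composites
$$C^*(N_m)\lrar C^*(X_m)\lrar A\simeq C^*(Z)$$
are compatible as $m$ varies. By (R3) they come from a map $g:Z\lrar\lim_mN_m\simeq N$. Let $g_m:Z\lrar N_m$ be its components.

The space $H^*(Z;\QQ)\cong\colim_mH^*(X_m;\QQ)$ is finite dimensional, so $H_*(Z;\QQ)$ is its dual. The compatible classes $c_1-c_2$ therefore define a class $c\in H_6(Z;\QQ)$. Pairing with $H^6(N_m;\QQ)$ shows that
\begin{equation}\label{eq:push}
g_{m*}c=f_{m*}(c_1-c_2)\qquad\text{for every }m.
\end{equation}
Every $\eta\in H^4(Z;\QQ)$ comes from a class $\eta_m$ on some $X_m$. By Lemma \ref{l:products}(1),
$$\langle\eta\cup g^*\kappa,\,c\rangle=\langle\eta_m\cup f_m^*\kappa,\,c_1-c_2\rangle=0.$$
Hence
\begin{equation}\label{eq:cap}
g^*\kappa\cap c=0\qquad\text{in }H_4(Z;\QQ).
\end{equation}

\medskip

\noindent\textbf{Step 2: division by $s$.} Put $\theta=\Theta(g_*c)\in(V\otimes V\otimes V)_\Pi$. By naturality of products in the coefficients, and by \eqref{eq:cap},
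$$(1\otimes1\otimes\varepsilon)(\theta)=(\iota_1\cup\iota_2)\cap g_*(g^*\kappa\cap c)=0\qquad\text{in }(V\otimes V)_\Pi.$$
The sequence of $\Pi$-modules
$$V\xrightarrow{\ s\ }V\xrightarrow{\ \varepsilon\ }\QQ\lrar0$$
is exact. It stays exact after tensoring with $V\otimes V$ and taking coinvariants. So $\theta$ is the class of a \emph{finite} sum $\sum_{i=1}^ra_i\otimes b_i\otimes s\,d_i$, with $a_i,b_i,d_i\in V$.

\medskip

\noindent\textbf{Step 3: passage to power series.} Define
$$\rho:V\otimes V\otimes V\lrar\QQ[[y,w]],\qquad\rho(a\otimes b\otimes d)=a(y+w)\,b(-y)\,d(-w).$$
The three arguments sum to zero, so $\rho$ factors through the coinvariants. Modulo the ideal $(y,w)^m$, it factors further through $(V_m\otimes V_m\otimes V_m)_\Pi$. By \eqref{eq:push} and Lemma \ref{l:products}(2), it follows that $\rho(\theta)\equiv v(y+w)-v(y)$ modulo $(y,w)^m$. This holds for every $m$, so the two series are equal. Using Step 2, we obtain
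$$v(y+w)-v(y)=\rho(\theta)=-w\sum_{i=1}^ra_i(y+w)\,b_i(-y)\,d_i(-w).$$
This is an identity of the form \eqref{eq:rank}, which contradicts Proposition \ref{p:divided}.
\end{proof}

\begin{thm}\label{t:cogroup}
Let $n\geq1$. The $\E_n$-cogroup $Y$ of Proposition \ref{p:Y} is $n$-connected, of dimension $n+6$, and has twelve cells besides the base point. There is no pointed space $Z$ for which $Y$ and $\Sigma^nZ$ are joined by a zigzag of maps of $\E_n$-coalgebras which are rational homology equivalences.
\end{thm}

\begin{proof}
The first claim is contained in Proposition \ref{p:Y}. Given such a zigzag, Propositions \ref{p:Y} and \ref{p:susp} would give
$$A\simeq\cA(Y)\simeq\cA(\Sigma^nZ)\simeq C^*(Z).$$
This is impossible by Theorem \ref{t:cdga}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Artin and B. Mazur, \textit{Etale homotopy}, Lecture Notes in Mathematics 100, Springer-Verlag (1969).

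\bibitem{BH} I. Berstein and P. J. Hilton, \textit{On suspensions and comultiplications}, Topology 2 (1963) 73--82.

\bibitem{BlH} J. R. Blomquist and J. E. Harper, \textit{Higher stabilization and higher Freudenthal suspension}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{Bousfield} A. K. Bousfield, \textit{On the $p$-adic completions of nonnilpotent spaces}, Trans. Amer. Math. Soc. 331 (1992) 335--359.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, \textit{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

\bibitem{Ganea} T. Ganea, \textit{Cogroups and suspensions}, Invent. Math. 9 (1970) 185--197.

\bibitem{HNP} Y. Harpaz, J. Nuiten and M. Prasma, \textit{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. 11(3) (2018) 752--798.

\bibitem{Heuts} G. Heuts, \textit{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv preprint (2024).

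\bibitem{Hoang} T. Hoang, \textit{Quillen cohomology of enriched operads}, arXiv preprint (2020).

\bibitem{Hopkins} M. J. Hopkins, \textit{Formulations of cocategory and the iterated suspension}, Ast\'erisque 113--114 (1984) 212--226.

\bibitem{IM} S. O. Ivanov and R. Mikhailov, \textit{A finite $\QQ$-bad space}, Geom. Topol. 23 (2019) 1237--1249.

\bibitem{KSV} J. R. Klein, R. Schw\"anzl and R. M. Vogt, \textit{Comultiplication and suspension}, Topology Appl. 77 (1997) 1--18.

\bibitem{HA} J. Lurie, \textit{Higher algebra}, available at the author's homepage (2017).

\bibitem{Moore} E. H. Moore, \textit{Concerning transcendentally transcendental functions}, Math. Ann. 48 (1896) 49--74.

\bibitem{Sullivan} D. Sullivan, \textit{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. 47 (1977) 269--331.

\end{thebibliography}

\end{document}
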